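\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bmol}{\mathrm{BMO_{mult}}}
\newcommand{\bmop}{\mathrm{BMO_{para}}}
\newcommand{\bmosp}{\mathrm{BMO_{spara}}}
\newcommand{\bmon}{\mathrm{BMO^d_{norm}}}
\newcommand{\bmoc}{\mathrm{BMO^d_{Carl}}}

\begin{document}

\title[Decompositions of operator BMO]{Decompositions of operator-valued dyadic BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

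\begin{abstract}
Blasco and Pott proved that the symmetrised dyadic paraproduct of an operator-valued function $B$ is bounded if $B$ has bounded mean oscillation in the operator norm, and that the converse is false. We give two necessary and sufficient conditions. The symmetrised paraproduct is bounded if and only if $B=U+V$, where $U$ is bounded and $V$, $V^*$ have bounded paraproducts. It is also bounded if and only if $B$ is, up to a constant, the bilinear sweep of two symbols with bounded paraproducts. Both norm equivalences hold with constants independent of the dimension.
\end{abstract}
\maketitle

\section{Introduction}

Write $\DD$ for the dyadic arcs of the circle $\T$, normalised by $|\T|=1$, and $I^+,I^-$ for the halves of $I\in\DD$. The Haar functions are $h_I=|I|^{-1/2}(\chi_{I^+}-\chi_{I^-})$. If $f$ is integrable, $m_If$ is its mean over $I$, and
$$d_If=\tfrac12(m_{I^+}f-m_{I^-}f),\qquad P_If=(f-m_If)\chi_I .$$
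Thus $|I|^{1/2}d_If$ is the Haar coefficient of $f$ at $I$.

For a scalar function $\phi$, the dyadic BMO condition
$$\sup_{I\in\DD}\frac1{|I|}\int_I|\phi-m_I\phi|^2<\infty$$
is equivalent to the $L^2$-boundedness of the paraproduct
$$\pi_\phi f=\sum_{I\in\DD}|I|^{1/2}(d_I\phi)(m_If)h_I,$$
and to that of the symmetrised paraproduct $\Lambda_\phi=\pi_\phi+\pi_{\bar\phi}^*$. By the dyadic form \cite{GJ} of a theorem of Carleson \cite{C}, it is also equivalent to a representation
\begin{equation}\label{carleson}
\phi=u+\sum_{I\in\DD}a_I\chi_I,\qquad u\in L^\infty,\qquad \sup_{I\in\DD}\frac1{|I|}\sum_{J\subseteq I}|J||a_J|<\infty .
\end{equation}
For operator-valued functions the first three conditions define different spaces. Our purpose is to describe the space defined by $\Lambda$ exactly in terms of the one defined by $\pi$, and to find the operator form of \eqref{carleson}.

Let $\h$ be a separable Hilbert space. By a \emph{symbol} $B$ we mean a family $(m_IB)_{I\in\DD}$ in $\LL(\h)$ with $m_IB=\frac12(m_{I^+}B+m_{I^-}B)$, that is, a formal Haar series. Every weak$^*$-integrable function $B:\T\to\LL(\h)$ is a symbol. The symbols with $\|B\|_\infty=\sup_I\|m_IB\|<\infty$ are precisely the bounded weak$^*$-measurable functions, and they form the space $L^\infty$. For dyadic step functions $f,g:\T\to\h$ we have
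\begin{align*}
\|\pi_Bf\|_2^2&=\sum_{I}|I|\,\|(d_IB)m_If\|^2,\\
\langle\Lambda_Bf,g\rangle&=\sum_{I}|I|\big(\langle (d_IB)m_If,d_Ig\rangle+\langle (d_IB)d_If,m_Ig\rangle\big).
\end{align*}
Following \cite{BP1}, we consider the spaces defined by the seminorms
\begin{gather*}
\|B\|_{\bmol}=\|\Lambda_B\|,\qquad \|B\|_{\bmop}=\|\pi_B\|,\\
\|B\|_{\bmosp}=\|\pi_B\|+\|\pi_{B^*}\|,\\
\|B\|_{\bmoc}=\sup_I\Big(\frac1{|I|}\sum_{J\subseteq I}|J|\,\|d_JB\|^2\Big)^{1/2},
\end{gather*}
and, for Bochner integrable $B$,
$$\|B\|_{\bmon}=\sup_I\Big(\frac1{|I|}\int_I\|B-m_IB\|^2\Big)^{1/2}.$$
Operator norms are taken on all of $L^2(\T,\h)$. Restricting $\Lambda_B$ to functions of mean zero changes its norm by a factor of at most $\sqrt2$, since $\Lambda_Be=(P_\T B)e$ and $\Lambda_B(h_Ie)=h_I(P_IB)e$ for $e\in\h$. The last formula also gives
\begin{equation}\label{local}
\|(P_IB)e\|_2\le|I|^{1/2}\|B\|_{\bmol}\|e\| .
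\end{equation}

For a family $a=(a_I)_{I\in\DD}$ of operators, $\Sigma_a=\sum_Ia_I\chi_I$ denotes the symbol with
\begin{equation}\label{bal}
m_I\Sigma_a=\sum_{J\supsetneq I}a_J+A_I,\qquad A_I=\frac1{|I|}\sum_{J\subseteq I}|J|a_J,
\end{equation}
provided that the series $A_I$ converge weakly. This is so for $a_I=(d_IU)^*d_IV$ with $U,V\in\bmop$. In that case $\Sigma_a$ is the \emph{bilinear sweep} $\Delta[U^*,V]$, and $S_V=\Delta[V^*,V]$ is the \emph{sweep} of $V$.

The main embedding theorem of Blasco and Pott \cite[Theorem 2.6]{BP1} is
\begin{equation}\label{BPmain}
\bmon\subsetneq\bmol\qquad(\dim\h=\infty).
\end{equation}
They also show that $\bmoc\subsetneq\bmosp\subsetneq\bmol$, and that
\begin{equation}\label{easy}
\begin{gathered}
\|U\|_{\bmol}\le2\|U\|_\infty,\qquad \|V\|_{\bmol}\le\|V\|_{\bmosp},\\
\|\Delta[U^*,V]\|_{\bmol}\le2\|\pi_U\|\|\pi_V\|
\end{gathered}
\end{equation}
(see also \cite{BP2}). The second bound holds because $\Lambda_V=\pi_V+\pi_{V^*}^*$. For the other two, one checks on Haar functions that $\Lambda_U$ is multiplication by $U$ with its block diagonal removed, and that $\Lambda_{\Delta[U^*,V]}$ is $\pi_U^*\pi_V$ with its block diagonal removed. The blocks are the subspaces $h_I\h$ and the constants. In contrast, $L^\infty\not\subseteq\bmop$ by a theorem of Mei \cite{Me}; see also \cite{NPTV}.

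The embedding \eqref{BPmain} underlies the symmetric $T1$ theorem of Hong, Liu and Mei \cite{HLM}. Hyt\"onen \cite{H} extended it to $L^p(X)$ for UMD spaces $X$, and Wei and Zhang \cite{WZ} treated $d$-adic martingales. These results keep the hypothesis of bounded mean oscillation in norm, which is sufficient but not necessary.

We prove that the sufficient conditions in \eqref{easy} account for all of $\bmol$:
\begin{equation}\label{main1}
\bmol=L^\infty+\bmosp
\end{equation}
and, modulo constants,
\begin{equation}\label{main2}
\bmol=\{\Delta[U^*,V]:U,V\in\bmop\}.
\end{equation}
The corresponding norms are equivalent, with constants independent of $\h$. Neither summand in \eqref{main1} can be omitted, by Mei's theorem and the existence of unbounded scalar BMO functions. We also locate $\bmon$ more precisely: for $\dim\h=\infty$,
\begin{equation}\label{chain}
\bmon\subsetneq L^\infty+\bmoc\subsetneq L^\infty+\bmosp=\bmol .
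\end{equation}
Our results concern Hilbert spaces and $L^2$. They reduce $\bmol$ to $\bmop$, but give no testing condition for $\bmop$ itself, which is an open problem (see \cite{WZ}).

Section 2 contains the proofs of \eqref{main1} and \eqref{chain}. A Riccati equation splits $B$ into a paraproduct symbol and a sweep. This is the dyadic case of a known principle of stochastic control, that a uniformly convex quadratic cost gives a solvable Riccati equation \cite{SXY}. The main step is then to make the sweep bounded by adding a symbol in $\bmosp$. The construction was suggested by the damping in Jones's solution of the $\bar\partial$-problem \cite{J}. Its estimate uses a Bellman function with a resolvent parameter, a device found in \cite{NPTV,CT}.

Section 3 proves \eqref{main2}. It follows the scalar scheme of approximation and iteration \cite{V,HR}. In place of stopping times we use duality and the optimal transport map for the Bures distance between positive matrices (see \cite{BJL}).

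Throughout, $C$ and the constants implied by $\lesssim$ and $\approx$ are absolute.

\section{Decomposition and strict inclusions}

For any family $(X_I)_{I\in\DD}$ put
$$\overline X_I=\tfrac12(X_{I^+}+X_{I^-}),\qquad X_I'=\tfrac12(X_{I^+}-X_{I^-}).$$
We shall repeatedly use the telescoping identity
\begin{equation}\label{tele}
\sum_{|I|>2^{-n}}|I|(\overline X_I-X_I)=\sum_{|I|=2^{-n}}|I|X_I-X_\T .
\end{equation}
For a family $\alpha$ of positive operators, let
$$\|\alpha\|_\CC=\sup_{\|f\|_2\le1}\sum_I|I|\langle\alpha_Im_If,m_If\rangle .$$
Then $\Sigma_\alpha=S_V$ and $\|\alpha\|_\CC=\|\pi_V\|^2$, where $d_IV=\alpha_I^{1/2}$. With $A_I$ defined from $\alpha$ as in \eqref{bal}, we have
\begin{equation}\label{pot}
0\le\alpha_I\le A_I\le\|\alpha\|_\CC,\qquad \overline A_I=A_I-\alpha_I,\qquad d_I\Sigma_\alpha=A_I' .
\end{equation}
The upper bound comes from testing on $f=e\chi_I$.

\begin{lemma}\label{riccati}
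Let $b_I=b_I^*$ and $\alpha_I\ge0$. Suppose that, for all $I\in\DD$ and all dyadic step functions $f$,
$$\Big|2\re\sum_{J\subseteq I}|J|\langle b_Jm_Jf,d_Jf\rangle\Big|+\sum_{J\subseteq I}|J|\langle\alpha_Jm_Jf,m_Jf\rangle\le\frac12\int_I\|f\|^2 .$$
Put
$$\EE_I(f)=m_I(\|f\|^2)+\sum_{J\subseteq I}\frac{|J|}{|I|}\big(2\re\langle b_Jm_Jf,d_Jf\rangle-\langle\alpha_Jm_Jf,m_Jf\rangle\big).$$
Then $\langle Q_Ie,e\rangle=\inf\{\EE_I(f):m_If=e\}$ defines operators with $\frac12\le Q_I\le1$, and $y_I=b_I+Q_I'$ satisfies
\begin{gather}
\overline Q_I-Q_I=\alpha_I+y_I\overline Q_I^{\,-1}y_I,\label{ric}\\
\sum_I|I|\,\|y_Im_If\|^2\le9\|f\|_2^2\qquad(f\in L^2(\T,\h)).\label{ricemb}
\end{gather}
\end{lemma}

\begin{proof}
The quadratic form $\EE_I(f)$ lies between $\frac12m_I(\|f\|^2)$ and $\frac32m_I(\|f\|^2)$. The infimum is therefore the square of a quotient of a Hilbert norm, hence a quadratic form in $e$. It is at least $\frac12\|e\|^2$, and the choice $f=e$ gives $Q_I\le1$.

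Minimise first over the restrictions of $f$ to $I^\pm$ with prescribed means $e\pm d$. This gives $\langle Q_Ie,e\rangle=\inf_d\Psi_I(e,d)$, where
\begin{align*}
\Psi_I(e,d)&=\frac12\sum_\pm\langle Q_{I^\pm}(e\pm d),e\pm d\rangle+2\re\langle b_Ie,d\rangle-\langle\alpha_Ie,e\rangle\\
&=\langle(\overline Q_I-\alpha_I-y_I\overline Q_I^{\,-1}y_I)e,e\rangle+\|\overline Q_I^{\,-1/2}(\overline Q_Id+y_Ie)\|^2 .
\end{align*}
We obtain \eqref{ric}, and also $\|\overline Q_Id+y_Ie\|^2\le\Psi_I(e,d)-\langle Q_Ie,e\rangle$.

Let $f$ be constant on the arcs of length $2^{-n}$, and take $e=m_If$, $d=d_If$. By \eqref{tele} and the hypothesis,
$$\sum_{|I|>2^{-n}}|I|\,\|\overline Q_Id_If+y_Im_If\|^2\le\tfrac32\|f\|_2^2 .$$
Since $\sum_I|I|\|\overline Q_Id_If\|^2\le\|f\|_2^2$, the sum in \eqref{ricemb} over $|I|>2^{-n}$ is at most $9\|f\|_2^2$. For general $f$, apply this to its conditional expectations and let $n\to\infty$.
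\end{proof}

\begin{prop}\label{first}
Let $B=B^*$ and $\|B\|_{\bmol}\le\frac14$. Then $B=Y+\Sigma_\alpha$, where $Y=Y^*$, $\|\pi_Y\|\le3$, $\alpha_I\ge0$ and $\|\alpha\|_\CC\le18$.
\end{prop}

\begin{proof}
Put $b_I=d_IB$. Given $I$ and $f$, write $e=m_If$ and $g=P_If$. Then
$$2\re\sum_{J\subseteq I}|J|\langle b_Jm_Jf,d_Jf\rangle=2\re\langle(P_IB)e,g\rangle+\langle\Lambda_Bg,g\rangle .$$
By \eqref{local}, the modulus of this expression is at most
$$\tfrac14\big(2\|e\chi_I\|_2\|g\|_2+\|g\|_2^2\big)\le\tfrac12\int_I\|f\|^2 .$$
So Lemma \ref{riccati} applies with zero in place of its positive family. With the resulting $Q_I$ and $y_I$, set $\alpha_I=y_I\overline Q_I^{\,-1}y_I$. Then $0\le\alpha_I\le2y_I^2$, so $\|\alpha\|_\CC\le18$.

The same formula shows that
$$|I|\EE_I(f)\ge|I|\|e\|^2+\tfrac34\|g\|_2^2-2\|(P_IB)e\|_2\|g\|_2\ge|I|\|e\|^2-\tfrac43\|(P_IB)e\|_2^2 .$$
Consequently, as $n\to\infty$,
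$$0\le\sum_{|J|=2^{-n}}|J|\langle(1-Q_J)e,e\rangle\le\frac43\sum_{|J|\le2^{-n}}|J|\,\|b_Je\|^2\longrightarrow0 .$$
Iterating $1-Q_I=\alpha_I+(1-\overline Q_I)$ now gives $1-Q_I=A_I$. Hence $d_I\Sigma_\alpha=-Q_I'$, and $Y=B-\Sigma_\alpha$ has $d_IY=y_I$. The bound on $\pi_Y$ is \eqref{ricemb}.
\end{proof}

The norm of $\pi_{\Sigma_\alpha}$ can be as large as a multiple of $\|\alpha\|_\CC\log\dim\h$, by \cite[Theorem 3.2]{BP1}. The next proposition removes this growth by subtracting a bounded function.

\begin{prop}\label{second}
Let $\alpha_I\ge0$ and $\|\alpha\|_\CC<\infty$. Then $\Sigma_\alpha=U+V$ with $U,V$ self-adjoint and $\|U\|_\infty+\|\pi_V\|\lesssim\|\alpha\|_\CC$.
\end{prop}

\begin{proof}
By homogeneity, assume $\|\alpha\|_\CC=\frac12$. Apply Lemma \ref{riccati} with $b=0$, and call the resulting family $Q^0$. Let $0<\eps\le1$ be an absolute constant, to be fixed below, and put
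$$Q_I=1-\eps+\eps Q_I^0,\qquad\beta_I=\overline Q_I-Q_I,\qquad Z_I=Q_I' .$$
By \eqref{ric} we have $\eps(\alpha_I+y_I^2)\le\beta_I\le\eps(\alpha_I+2y_I^2)$, and $Z_I=\eps y_I$. Thus
\begin{equation}\label{slack}
\tfrac12\le Q_I\le1,\qquad\eps\alpha_I\le\beta_I\le\eps,\qquad Z_I^2\le\eps\beta_I,\qquad\|\beta\|_\CC\le19 .
\end{equation}
For $3\le s\le4$ let
$$w(s)=\tfrac12\big(s-\sqrt{s^2-4}\big),$$
so that $w+w^{-1}=s$ and $0<w<\frac12$. Choose real constants $c_0,c_1$ such that $\varphi=c_0+c_1w$ satisfies $\varphi(3)=\frac32$ and $\varphi(4)=2$. Let $L$ be the Lipschitz constant of $\varphi$ on $[3,4]$.

\medskip\noindent\emph{Step 1: a bounded family.}
We define self-adjoint operators $X_I$ with
\begin{equation}\label{inv}
3Q_I\le X_I\le4Q_I,
\end{equation}
starting from $X_\T=3Q_\T$. Suppose that $X_I$ satisfies \eqref{inv}. Then $N_I=Q_I^{-1}X_I$ is self-adjoint for the inner product $\langle Q_I\cdot,\cdot\rangle$, with spectrum in $[3,4]$. Hence $\psi(N_I)$ is defined for continuous $\psi$, and $\|\psi(N_I)\|\le\sqrt2\sup|\psi|$. Put
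\begin{gather*}
a_I=\tfrac72\beta_I+\tfrac\eps4\alpha_I,\qquad v_I=\varphi(N_I)^*Z_I+Z_I\varphi(N_I),\\
X_{I^\pm}=X_I+a_I\pm v_I .
\end{gather*}
Note that $\frac72\beta_I\le a_I\le\frac{15}4\beta_I$.

We check \eqref{inv} for $I^\pm$, dropping the index $I$. With $k=\varphi-\frac32$,
$$X_\pm-3Q_\pm=(X-3Q)+(a-3\beta)\pm\big(k(N)^*Z+Zk(N)\big).$$
Since $k(s)^2\le L^2(s-3)$ on $[3,4]$, we have
$$\|k(N)e\|^2\le2\langle Qk(N)^2e,e\rangle\le2L^2\langle(X-3Q)e,e\rangle .$$
Therefore
$$2|\langle Ze,k(N)e\rangle|\le\langle(X-3Q)e,e\rangle+2L^2\eps\langle\beta e,e\rangle .$$
We require $8L^2\eps\le1$, and conclude that $X_\pm\ge3Q_\pm$. The proof of $X_\pm\le4Q_\pm$ is the same, using $k=2-\varphi$, $k(s)^2\le L^2(4-s)$ and $4\beta-a\ge\frac14\beta$.

\medskip\noindent\emph{Step 2: a Bellman inequality.}
For $\lambda\in[-2,2]$ let $R_I=X_I-\lambda Q_I$, so that $R_I\ge Q_I\ge\frac12$, and define
$$\BB_I^\lambda(e)=\langle R_I^{-1}Q_Ie,Q_Ie\rangle .$$
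Then $0\le\BB_I^\lambda(e)\le\|e\|^2$. Fix $I$ and $e,d\in\h$, drop the index $I$, and write
\begin{gather*}
|x|_\beta=\langle\beta x,x\rangle^{1/2},\qquad u=u_\lambda=R^{-1}Qe=(N-\lambda)^{-1}e,\\
\rho=a-\lambda\beta,\qquad D^\lambda=\BB^\lambda(e)-\frac12\sum_\pm\BB^\lambda_\pm(e\pm d).
\end{gather*}
Thus $R_\pm=R+\rho\pm(v-\lambda Z)$ and $\frac32\beta\le\rho\le6\beta$. Completing the square gives
\begin{align*}
\BB^\lambda(e)&=2\re\langle Qe,u\rangle-\langle Ru,u\rangle,\\
\BB^\lambda_\pm(e\pm d)&=2\re\langle Q_\pm(e\pm d),u\rangle-\langle R_\pm u,u\rangle+\|R_\pm^{-1/2}\xi_\pm\|^2,
\end{align*}
where
$$\xi_\pm=Q_\pm(e\pm d)-R_\pm u=(\beta\pm Z)e\pm Q_\pm d-\rho u\mp(v-\lambda Z)u .$$
Averaging over the two signs, we get
\begin{equation}\label{ident}
\langle\rho u,u\rangle=D^\lambda+2\re\langle\beta e+Zd,u\rangle+\frac12\sum_\pm\|R_\pm^{-1/2}\xi_\pm\|^2 .
\end{equation}

By \eqref{slack}, each of $\|\beta x\|$, $\|Zx\|$ and $\|\rho x\|$ is at most $6\sqrt\eps\,|x|_\beta$. The definition of $v$ then gives
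\begin{equation}\label{vest}
\|vx\|\le C\sqrt\eps\,\big(|x|_\beta+|w(N)x|_\beta\big).
\end{equation}
These bounds control $\xi_\pm$. Also
$$2|\langle\beta e+Zd,u\rangle|\le2(|e|_\beta+\|d\|)|u|_\beta\le\tfrac12|u|_\beta^2+4\big(|e|_\beta^2+\|d\|^2\big).$$
As $\rho\ge\frac32\beta$ and $R_\pm^{-1}\le2$, it follows from \eqref{ident} that
\begin{equation}\label{bell}
|u|_\beta^2\le D^\lambda+C_0\big(|e|_\beta^2+\|d\|^2\big)+C_0\eps\big(|u|_\beta^2+|w(N)u|_\beta^2\big),
\end{equation}
with an absolute constant $C_0$ that does not depend on $\eps$.

\medskip\noindent\emph{Step 3: averaging in $\lambda$.}
The last term of \eqref{bell} can be absorbed after integration. The Chebyshev polynomials $q_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$, $k\ge0$, are orthonormal for the probability measure $d\nu=\frac1{2\pi}\sqrt{4-\lambda^2}\,d\lambda$ on $[-2,2]$. Their generating function gives the uniformly convergent expansion
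$$\frac1{s-\lambda}=\frac{w(s)}{1-\lambda w(s)+w(s)^2}=\sum_{k\ge0}q_k(\lambda)w(s)^{k+1}.$$
Hence $u_\lambda=\sum_{k\ge0}q_k(\lambda)w(N)^{k+1}e$, and
\begin{gather*}
M:=\int|u_\lambda|_\beta^2\,d\nu=\sum_{k\ge1}|w(N)^ke|_\beta^2<\infty,\\
\int|w(N)u_\lambda|_\beta^2\,d\nu=\sum_{k\ge2}|w(N)^ke|_\beta^2\le M .
\end{gather*}
Now fix $\eps$ so that also $4C_0\eps\le1$. Integrating \eqref{bell} gives
$$|w(N)e|_\beta^2\le M\le2\int D^\lambda\,d\nu+2C_0\big(|e|_\beta^2+\|d\|^2\big).$$
Take $e=m_If$ and $d=d_If$, multiply by $|I|$, and sum over $|I|>2^{-n}$. By \eqref{tele}, the terms $D^\lambda$ add up to at most $\BB_\T^\lambda(m_\T f)\le\|f\|_2^2$. Using $\|\beta\|_\CC\le19$, $Z_I^2\le\beta_I$ and \eqref{vest}, and letting $n\to\infty$, we obtain
\begin{equation}\label{vemb}
\sum_I|I|\big(\|v_Im_If\|^2+\|Z_Im_If\|^2\big)\lesssim\|f\|_2^2 .
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
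Put $W_I=\frac4\eps(X_I-\frac72Q_I)$. Then $\|W_I\|\le2/\eps$ and $\overline W_I=W_I+\alpha_I$. By \eqref{pot}, the formula $m_IU=W_I+A_I$ defines a self-adjoint symbol, and $\|U\|_\infty\le2/\eps+\frac12$. The symbol $V=\Sigma_\alpha-U$ satisfies
$$d_IV=-W_I'=-\tfrac4\eps\big(v_I-\tfrac72Z_I\big),$$
so $\|\pi_V\|\lesssim1$ by \eqref{vemb}.
\end{proof}

\begin{theorem}\label{decomp}
$\bmol=L^\infty+\bmosp$, and for every symbol $B$
$$\|B\|_{\bmol}\approx\inf\big\{\|U\|_\infty+\|\pi_V\|+\|\pi_{V^*}\|:B=U+V\big\}.$$
\end{theorem}

\begin{proof}
One inequality follows from \eqref{easy}. For the other, $\Lambda_{B^*}=\Lambda_B^*$ allows us to treat the real and imaginary parts of $B$ separately. So let $B=B^*$ and $\|B\|_{\bmol}\le\frac14$. Propositions \ref{first} and \ref{second} give $B=U+(Y+V)$, where $Y+V$ is self-adjoint and $\|U\|_\infty+\|\pi_{Y+V}\|\lesssim1$.
\end{proof}

If $B$ is an operator-valued function, then so are both summands, since the bounded one always is.

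We turn to \eqref{chain}. The stopping time in the next proof is the classical one for \eqref{carleson}; we then correct each jump on a set where no further stopping occurs. As $\bmoc\subseteq\bmosp$, this also proves the inclusion in \eqref{BPmain} without $H^1$--BMO duality.

\begin{prop}\label{norm}
If $\|B\|_{\bmon}\le1$, then $B=U+V$ with $\|U\|_\infty\le6$ and $\|V\|_{\bmoc}\le5$.
\end{prop}

\begin{proof}
Define stopping arcs, beginning with $\T$. The successors of a stopping arc $K$ are the maximal dyadic $J\subset K$ with $\|m_JB-m_KB\|>2$. Their total length is at most $|K|/4$. Let $E_K$ be the part of $K$ that they leave uncovered. The sets $E_K$ partition $\T$ up to a null set, $|E_K|\ge\frac34|K|$, and $\|B-m_KB\|\le2$ almost everywhere on $E_K$.

If $K$ is a successor of $\hat K$, put $c_K=m_KB-m_{\hat K}B$. Since $\|d_IB\|\le1$ for all $I$, maximality gives $\|c_K\|\le3$. Define
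$$\phi_K=\chi_K-\frac{|K|}{|E_K|}\chi_{E_K},\qquad V=m_\T B+\sum_{K\ne\T}c_K\phi_K .$$
The series converges in $L^1$. We have $V=m_\T B$ on $E_\T$, and $V=m_KB-|K||E_K|^{-1}c_K$ on every other $E_K$. Thus $\|B-V\|_\infty\le6$.

The function $\phi_K$ has mean zero, satisfies $|\phi_K|\le\chi_K$, and is constant on each successor of $K$. So $d_J\phi_K=0$ unless $K$ is the smallest stopping arc containing $J$. By Bessel's inequality for each scalar function $\phi_K$,
$$\sum_{J\subseteq I}|J|\,\|d_JV\|^2\le9\Big(|I|+\sum_{K\subsetneq I}|K|\Big)\le9\big(1+\tfrac43\big)|I|\le25|I| .\qedhere$$
\end{proof}

\begin{prop}
If $\dim\h=\infty$, both inclusions in \eqref{chain} are strict.
\end{prop}

\begin{proof}
Let $\h_n$ have an orthonormal basis $(e_K)$ indexed by the dyadic arcs of length $2^{-n}$. Let $r_1,\dots,r_n$ be the first $n$ Rademacher functions, and define a diagonal function by
$$V_n(t)e_K=n^{-1/2}\sum_{k=1}^nr_k(t)r_k(K)\,e_K .$$
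It has mean zero, $\|V_n\|_{\bmoc}=1$, and $\|V_n(t)\|=\sqrt n$ for all $t$. Hence $\|V_n\|_{\bmon}\ge\sqrt n$.

Next let $p_J$ be the projection onto the span of the $e_K$ with $K\subseteq J$. Let $W_n$ have mean zero, with $d_JW_n=p_{J^+}-p_{J^-}$ for $|J|>2^{-n}$ and $d_JW_n=0$ otherwise. It is self-adjoint, and the scalar Carleson embedding theorem in each coordinate gives $\|\pi_{W_n}\|\le3$. The functional
$$\ell(B)=\sum_{|K|=2^{-n}}|K|\,\langle(m_KB-m_\T B)e_K,e_K\rangle$$
satisfies $\ell(W_n)=n$, $|\ell(U)|\le2\|U\|_\infty$ and
$$|\ell(V)|\le\sum_{|J|>2^{-n}}|J|\,\|d_JV\|\le\sqrt n\,\|V\|_{\bmoc}.$$
So every decomposition $W_n=U+V$ has $\|U\|_\infty+\|V\|_{\bmoc}\ge\sqrt n/2$.

Finally, identify $\h$ with $\bigoplus_n\h_n$. Rescale the $n$th example to the arc $[2^{-n},2^{1-n})$, let it act on $\h_n$, and sum over $n$. The $V_n$ give a function in $\bmoc\setminus\bmon$. The $W_n$ give a function in $\bmosp$ that is not in $L^\infty+\bmoc$.
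\end{proof}

\section{The range of the sweep}

In view of Proposition \ref{first}, the main task is to represent a self-adjoint $Y\in\bmop$ by sweeps. We begin with the dual estimate. Let $\DD_n=\{I\in\DD:|I|\ge2^{-n}\}$, and let $\|\cdot\|_{S_1}$ and $\|\cdot\|_{S_2}$ be the trace and Hilbert--Schmidt norms. For self-adjoint matrices $(\mu_I)_{I\in\DD_n}$ put
\begin{equation}\label{Phi}
\|\mu\|=\sum_{I\in\DD_n}|I|\,\|\mu_I\|_{S_1},\qquad\Phi_I=\frac1{|I|}\sum_{J\in\DD_n,\,J\subseteq I}|J|\mu_J .
\end{equation}

\begin{lemma}\label{bures}
Let $\h$ and $\mathcal K$ be finite-dimensional Hilbert spaces. Let $Y=Y^*$, $m_\T Y=0$ and $\|\pi_Y\|\le1$. Suppose that $g\in L^2(\T,S_2(\mathcal K,\h))$, and that for all $I\in\DD_n$ the operator $G_I=(m_Ig)(m_Ig)^*$ is invertible and $-G_I\le\Phi_I\le G_I$. Then
$$\Big|\sum_{I\in\DD_n}|I|\tr(\mu_Im_IY)\Big|\le C_1\|g\|_2\big(\|g\|_2^2+\|\mu\|\big)^{1/2}$$
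with an absolute constant $C_1$.
\end{lemma}

\begin{proof}
In this proof write $g_I=m_Ig$ and $y_I=d_IY$. Put $R_I=2G_I+\Phi_I$, so that $G_I\le R_I\le3G_I$, and let
$$T_I=G_I^{-1/2}\big(G_I^{1/2}R_IG_I^{1/2}\big)^{1/2}G_I^{-1/2}.$$
This operator is positive, and $T_IG_IT_I=R_I$. Testing $G_I\le T_IG_IT_I\le3G_I$ on eigenvectors of $T_I$ gives $1\le T_I\le\sqrt3$. Define
$$r_I=T_Ig_I,\qquad\tau_I=\tr(T_IG_I+T_I^{-1}R_I)=2\tr(T_IG_I).$$
Then $r_Ir_I^*=R_I$ and $0\le\tau_I\le4\|g_I\|_{S_2}^2$.

Let $|I|>2^{-n}$. For $J=I^\pm$, expanding the square gives
$$\|T_I^{-1/2}(T_I-T_J)g_J\|_{S_2}^2=\tr(T_IG_J+T_I^{-1}R_J)-\tau_J .$$
Since $\overline G_I=G_I+g_I'g_I'^*$ and $\overline R_I=R_I+2g_I'g_I'^*-\mu_I$, the average of the right side over $J=I^\pm$ is at most
$$\tau_I-\overline\tau_I+4\|g_I'\|_{S_2}^2+\|\mu_I\|_{S_1}.$$
Now sum over $I$, using \eqref{tele} and
$$r_{I^\pm}-r_I=(T_{I^\pm}-T_I)g_{I^\pm}\pm T_Ig_I' .$$
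We obtain
\begin{equation}\label{energy}
\sum_{|I|>2^{-n}}|I|\,\|r_I'\|_{S_2}^2\lesssim\|g\|_2^2+\|\mu\| .
\end{equation}

Summation by parts gives
$$\sum_{I\in\DD_n}|I|\tr(\mu_Im_IY)=\sum_{|I|>2^{-n}}|I|\tr(y_I\Phi_I'),$$
and
$$\Phi_I'=R_I'-2G_I'=\overline r_Ir_I'^*+r_I'\overline r_I^{\,*}-2(g_Ig_I'^*+g_I'g_I^*).$$
From $R_{I^\pm}\le3G_{I^\pm}$ and $\|y_I\|\le1$ we get
$$\|y_Ir_{I^\pm}\|_{S_2}\le\sqrt3\,\|y_Ig_{I^\pm}\|_{S_2}\le\sqrt3\big(\|y_Ig_I\|_{S_2}+\|g_I'\|_{S_2}\big).$$
Therefore
$$|\tr(y_I\Phi_I')|\lesssim\big(\|y_Ig_I\|_{S_2}+\|g_I'\|_{S_2}\big)\big(\|r_I'\|_{S_2}+\|g_I'\|_{S_2}\big).$$
Applying $\pi_Y$ to the columns of $g$ shows that $\sum_I|I|\|y_Ig_I\|_{S_2}^2\le\|g\|_2^2$. The Cauchy--Schwarz inequality and \eqref{energy} complete the proof.
\end{proof}

\begin{prop}\label{approx}
Let $Y=Y^*$, $m_\T Y=0$, $\|\pi_Y\|\le1$ and $0<\delta\le1$. There are positive families $\alpha,\gamma$ with
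$$\|\alpha+\gamma\|_\CC\lesssim1/\delta,\qquad\|Y-\Sigma_\alpha+\Sigma_\gamma\|_\infty\le\delta .$$
\end{prop}

\begin{proof}
Put $\kappa=(C_1^2+1)/\delta$. We first take $\dim\h<\infty$, fix $n$, and find positive $\alpha_I,\gamma_I$, vanishing for $I\notin\DD_n$, such that
\begin{equation}\label{finite}
\|\alpha+\gamma\|_\CC\le\kappa,\qquad\Big\|m_IY-\sum_{J\supseteq I}(\alpha_J-\gamma_J)\Big\|\le\delta\quad(I\in\DD_n).
\end{equation}

Let $\mathcal K\subset L^2(\T,\h)$ consist of the functions that are constant on the arcs of length $2^{-n}$. Regard $m_I$ as a surjective operator $\mathcal K\to\h$. Consider the convex set $\Omega$ of all pairs
$$\Big(\Big(X_I+\sum_{J\supseteq I}(\alpha_J-\gamma_J)\Big)_{I\in\DD_n},\ E+\sum_{J\in\DD_n}|J|\,m_J^*(\alpha_J+\gamma_J)m_J\Big),$$
where $X_I=X_I^*$, $\|X_I\|\le\delta$, $\alpha_J,\gamma_J\ge0$, and $E\ge0$ acts on $\mathcal K$. It is closed, because a bound on the second component bounds $E$, $\alpha$ and $\gamma$. To prove \eqref{finite} it suffices to show that $((m_IY)_I,\kappa\,\mathrm{Id})\in\Omega$.

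If not, there are self-adjoint $\mu_I$ and $\Gamma$ such that the functional
$$((W_I)_I,F)\longmapsto\sum_{I\in\DD_n}|I|\tr(\mu_IW_I)-\tr(\Gamma F)$$
is larger at this point than its supremum over $\Omega$. Put $G_J=m_J\Gamma m_J^*$, and define $\Phi$ by \eqref{Phi}. On $\Omega$ the functional equals
\begin{multline*}
\sum_I|I|\tr(\mu_IX_I)-\tr(\Gamma E)\\
+\sum_J|J|\tr\big(\alpha_J(\Phi_J-G_J)-\gamma_J(\Phi_J+G_J)\big).
\end{multline*}
Since it is bounded above, $\Gamma\ge0$ and $-G_J\le\Phi_J\le G_J$. The supremum is then $\delta\|\mu\|$, so
\begin{equation}\label{contra}
\sum_{I\in\DD_n}|I|\tr(\mu_Im_IY)>\delta\|\mu\|+\kappa\tr\Gamma .
\end{equation}
Adding a small multiple of the identity to $\Gamma$ preserves these inequalities and makes every $G_J$ invertible.

Define $g=m_K\Gamma^{1/2}$ on each arc $K$ of length $2^{-n}$. Then $m_Ig=m_I\Gamma^{1/2}$ for $I\in\DD_n$, and $\|g\|_2^2=\tr\Gamma$. By Lemma \ref{bures}, the left side of \eqref{contra} is at most
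$$C_1(\tr\Gamma)^{1/2}(\tr\Gamma+\|\mu\|)^{1/2}\le\frac{C_1^2}{4\delta}\tr\Gamma+\delta(\tr\Gamma+\|\mu\|).$$
This contradicts \eqref{contra} and proves \eqref{finite}.

For general $\h$, choose finite rank projections $p_n$ increasing to the identity, and apply \eqref{finite} to $p_nYp_n$ on $p_n\h$ and $\DD_n$. The resulting operators have norm at most $\kappa$. Along a subsequence they converge in the weak operator topology for every $I$. The limits satisfy \eqref{finite} for all $I\in\DD$.

Finally, average $m_KY-\sum_{J\supseteq K}(\alpha_J-\gamma_J)$ over the arcs $K\subseteq I$ of length $2^{-k}$. By \eqref{bal}, these averages converge weakly to $m_I(Y-\Sigma_\alpha+\Sigma_\gamma)$ as $k\to\infty$. This operator therefore has norm at most $\delta$.
\end{proof}

\begin{theorem}\label{range}
A symbol $B$ belongs to $\bmol$ if and only if $B-\Delta[U^*,V]$ is constant for some symbols $U,V\in\bmop$. Moreover,
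$$\|B\|_{\bmol}\approx\inf\|\pi_U\|\|\pi_V\|,$$
the infimum being over all such pairs. If $B\in\bmol$ is self-adjoint, then up to a constant $B=S_{V_1}-S_{V_2}$, with $\|\pi_{V_1}\|^2+\|\pi_{V_2}\|^2\lesssim\|B\|_{\bmol}$.
\end{theorem}

\begin{proof}
Sufficiency and one inequality follow from \eqref{easy}. For the converse we work modulo constants. First let $B=B^*$ and $\|B\|_{\bmol}\le\frac14$. Apply Proposition \ref{first}, and then Proposition \ref{approx} to $(Y-m_\T Y)/3$ with $\delta=\frac1{48}$. This gives
$$B=\Sigma_{\alpha^1}-\Sigma_{\gamma^1}+B^1,\qquad\|\alpha^1+\gamma^1\|_\CC\le C,\qquad\|B^1\|_\infty\le\tfrac1{16},$$
with $B^1$ self-adjoint. By \eqref{easy}, $\|B^1\|_{\bmol}\le\frac18$, so the argument can be repeated with $2B^1$. Inductively,
$$B=\sum_{j=1}^k(\Sigma_{\alpha^j}-\Sigma_{\gamma^j})+B^k,$$
where $\|\alpha^j+\gamma^j\|_\CC\le2^{1-j}C$ and $\|B^k\|_\infty\le2^{-k-3}$. Put $\alpha=\sum_j\alpha^j$ and $\gamma=\sum_j\gamma^j$. By \eqref{pot}, we can pass to the limit in each Haar coefficient. Hence $B=\Sigma_\alpha-\Sigma_\gamma$ with $\|\alpha+\gamma\|_\CC\le2C$, which proves the last assertion.

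For general $B$, apply this to the real and imaginary parts. We obtain $B=\Sigma_a$, where $a=\alpha-\gamma+i(\tilde\alpha-\tilde\gamma)$ and the sum $\theta$ of the four positive families satisfies $\|\theta\|_\CC\lesssim\|B\|_{\bmol}$. By the Cauchy--Schwarz inequality,
$$|\langle a_Ix,x'\rangle|\le\|\theta_I^{1/2}x\|\,\|\theta_I^{1/2}x'\|\qquad(x,x'\in\h).$$
Thus $a_I=\theta_I^{1/2}c_I\theta_I^{1/2}$ for some contraction $c_I$. Define $U,V$ by $d_IU=\theta_I^{1/2}$ and $d_IV=c_I\theta_I^{1/2}$. Then $B=\Delta[U^*,V]$ and $\|\pi_U\|\|\pi_V\|\le\|\theta\|_\CC$.
\end{proof}

Combining the theorem with the description of $\Lambda_{\Delta[U^*,V]}$ after \eqref{easy}, we obtain a factorisation.

\begin{cor}
Every bounded symmetrised paraproduct has the form $\Lambda_B=\pi_U^*\pi_V-D$, where $D$ is block diagonal in the Haar decomposition and
$$\|D\|\le\|\pi_U\|\|\pi_V\|\lesssim\|\Lambda_B\| .$$
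\end{cor}

\end{document}
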